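# An Approximation-Preserving Reduction from Weighted General to Unweighted Bipartite Dynamic Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for every constant $\alpha\in(0,1]$, a fully dynamic $\alpha$-approximation algorithm for unweighted bipartite matching yields a fully dynamic $(1-\varepsilon)\alpha$-approximation algorithm for weighted matching in general graphs. The reduction is deterministic and its overhead is independent of $n$. Previous low-loss reductions for general graphs required $\alpha$ close to $1$, and Bernstein and Chen left the general case open. For $\alpha$ close to $1$, we also lower the best known multiplicative overhead from $\widetilde O(\varepsilon^{-4})$ to $\widetilde O(\varepsilon^{-3})$.

## 1. Introduction

An initially empty simple graph on $n$ vertices undergoes edge insertions and deletions. It always has at most $m$ edges, maximum degree at most $\Delta$, and weights in $[1,W]$ with $W\le n^{O(1)}$. An *$\alpha$-MWM* is a matching with at least $\alpha$ times the maximum weight. An *$\alpha$-MCM* is the unweighted analogue.

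All algorithms maintain their matchings explicitly, and update times are amortized. Unless stated otherwise, $\widetilde O$ hides factors polylogarithmic in $1/\varepsilon$.

### Previous results

The table lists black-box reductions from dynamic MWM to dynamic MCM.

| Reference | Weighted graph | Ratio assumed $\to$ obtained | Multiplicative overhead |
|---|---|---|---|
| [SW17] | general | $\alpha\to(\frac12-\varepsilon)\alpha$ | $O(\varepsilon^{-2}\log^2W)$ |
| [BDL21] | bipartite | $\alpha\to(1-\varepsilon)\alpha$ | $\varepsilon^{-O(1/\varepsilon)}\log W$ |
| [BCD+25, Che26a] | bipartite | $1-\widetilde\Theta(\varepsilon)\to1-\varepsilon$ | $\widetilde O(\varepsilon^{-2})$ |
| [BC26] | general | $1-\widetilde\Theta(\varepsilon^{510})\to1-\varepsilon$ | $\widetilde O(\varepsilon^{-756}\log^4n)$, randomized |
| [Che26b] | general | $1-\widetilde\Theta(\varepsilon)\to1-\varepsilon$ | $\widetilde O(\varepsilon^{-4})$ |
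| **Theorem 1** | general | $\alpha\to(1-\varepsilon)\alpha$ | $2^{O(1/\varepsilon)}$, or $\widetilde O(\varepsilon^{-3})$ if $W=O(1)$ |
| **Theorem 2** | general | $1-\widetilde\Theta(\varepsilon)\to1-\varepsilon$ | $\widetilde O(\varepsilon^{-3})$ |

Bernstein and Chen [BC26] gave the first low-loss reduction for general graphs. The best previous one is Chen's deterministic reduction [Che26b], which assumes a black box that works against adaptive adversaries.

Both need a nearly optimal black box. Bernstein and Chen describe small loss for every $\alpha$ as the property of an "ideal meta-algorithm". For arbitrary $\alpha$, the standard passage from bipartite to general graphs loses a factor $2/3$ even without weights [RSW22, Lemma F.1].

### New results

Call an algorithm *robust* if it is deterministic, or correct with high probability against an adaptive adversary.

**Theorem 1 (every ratio).** Fix $\alpha\in(0,1]$. Suppose a robust algorithm $\mathcal A$ maintains an $\alpha$-MCM of a bipartite graph with update time $U(n,m)$. Then for every $0<\varepsilon\le1/2$, a $(1-\varepsilon)\alpha$-MWM of a general graph can be maintained with either of these update times:

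- **(a)** $\widetilde O(W\varepsilon^{-3})\cdot U\big(O(Wn/\varepsilon),O(Wm/\varepsilon)\big)+\widetilde O(W\varepsilon^{-5})$, where $\widetilde O$ hides $\operatorname{polylog}(W/\varepsilon)$;
- **(b)** $2^{O(1/\varepsilon)}\cdot U\big(2^{O(1/\varepsilon)}n,\,2^{O(1/\varepsilon)}m\big)$.

Every graph given to $\mathcal A$ has maximum degree at most $\Delta+1$.

Part (b) improves the overhead of [BDL21] even for bipartite inputs.

**Theorem 2 (ratios near 1).** Suppose that for every $0<\rho\le1/2$ a robust algorithm maintains a $(1-\rho)$-MCM of a bipartite graph with update time $U(n,m,\rho)$. Then for every $0<\varepsilon\le 1/2$, a $(1-\varepsilon)$-MWM of a general graph can be maintained with update time
$$\widetilde O(\varepsilon^{-3})\cdot U\big(\widetilde O(n\varepsilon^{-2}),\widetilde O(m\varepsilon^{-2}),\widetilde\Theta(\varepsilon)\big)+\widetilde O(\varepsilon^{-5}).$$

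The bound in [Che26b] is $\widetilde O(\varepsilon^{-4})\cdot U\big(\widetilde O(n\varepsilon^{-2}),\widetilde O((m+n)\varepsilon^{-2}),\widetilde\Theta(\varepsilon)\big)$. Up to logarithms in $1/\varepsilon$, Theorem 2 saves a factor $1/\varepsilon$ whenever $U\ge\varepsilon^{-2}$.

It is also never worse, because $U=\Omega(1/\rho)$. Indeed, on a path with $2r$ or $2r+2$ vertices, where $r+1<1/\rho$, a $(1-\rho)$-MCM must be perfect. Adding or removing one edge at each end forces the whole matching to change.

Both reductions are deterministic, so they preserve determinism and robustness. They also extend to weaker black boxes.

**Theorem 3 (oblivious adversaries).** If the black box is correct with high probability only against an oblivious adversary, then Theorems 1 and 2 hold against an oblivious adversary. The coefficient of $U$ grows by a factor $\widetilde O(\varepsilon^{-2})$.

**Corollary 4.** Fix $\varepsilon,\gamma>0$. In general weighted graphs, the following can be maintained against an oblivious adversary. Update times are up to $\operatorname{polylog}n$ factors.

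- A $(0.612-\varepsilon)$-MWM in time $\min\{\Delta^{1/3},m^{1/6}\}$.
- A $(0.563-\varepsilon)$-MWM in time $\min\{\Delta^{1/4},m^{1/8}\}$.
- A $(\frac12+\Omega_\gamma(1))$-MWM in time $\Delta^\gamma$.

For general *unweighted* graphs, Behnezhad and Khanna [BK22] obtained $0.609$ and $0.532$ in the first two cases, with worst-case time bounds.

### Ideas and credit

Our auxiliary graph combines unfolding [KLST01, BDL21] with pendant edges [BC26] to encode vertex prices. Chen [Che26b] also combines these two tools. As in his framework, each round uses a nearly optimal matching on a sparse subgraph and a crude matching on the rest. Price-based methods with about $\varepsilon^{-2}$ rounds appear in [Che26b] and [Ter26]. Our price update is a queue update in the style of drift-plus-penalty [Nee10].

There are three main new ingredients.

1. **Charging pendant edges to the dual.** Pendant edges were thought to cause a large loss for general $\alpha$ [BC26, Section 2], since the black box may return little else. But their number is exactly twice the total price. If the black box returns little else, the total price is already about $\alpha$ times the optimum, and this suffices (Lemma 5).
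2. **A relative-frequency rule for odd sets.** We store an edge explicitly once it accounts for more than a $1/k$ fraction of the selections at both its endpoints. This replaces blossoms and cut computations (Section 4).
3. **Rebuilding each weight scale at its own rate.** Updates to heavy edges then do not trigger frequent searches among light edges (Section 6).

## 2. Preliminaries

Write $\mu(S)$ for the maximum weight of a matching in an edge set $S$.

We use a word RAM with $\Theta(\log(n/\varepsilon))$-bit words. Weights fit in $O(1)$ words, and edges are passed as pointers to their records. A deleted and reinserted edge counts as a new edge. We assume $U\ge1$ is nondecreasing in $n$ and $m$. The one-time cost of initializing data structures on empty graphs is not counted. High-probability statements refer to polynomially long update sequences.

We use four known results.

**Fact A** [Edm65]. A vector $x\ge0$ is a convex combination of matchings if and only if $\sum_{e\ni v}x_e\le1$ for every vertex $v$, and $x(E[B])\le(|B|-1)/2$ for every odd vertex set $B$.

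**Fact B** [DP14]. A $(1-\delta)$-MWM of a graph with $s$ edges can be computed deterministically in time $O(s\delta^{-1}\log\delta^{-1})$.

**Fact C** [Che26a]. In a fully dynamic graph with maximum degree $d$ and polynomial aspect ratio, a $(1-\varepsilon)$-MWM can be maintained deterministically with update time $\widetilde O(d\varepsilon^{-3})$.

**Fact D** [Che26a, Section 4]. Suppose a $(1-\delta)$-MWM can be maintained with update time $U'(n,m,R,\delta)$ when weights lie in $[1,R]$. Then for polynomial aspect ratio a $(1-\varepsilon)$-MWM can be maintained with update time
$$\widetilde O\big(U'(n,m,O(1/\varepsilon),\widetilde\Theta(\varepsilon))+\varepsilon^{-3}\big).$$
This reduction is deterministic. It runs the given algorithm on the subgraphs formed by fixed weight intervals.

## 3. The price graph

Let $D$ be an edge set with integer weights in $[1,K]$. Let $y\in\{0,\dots,2K\}^V$ be a vector of *prices*. Put
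$$|y|=\sum_vy_v,\qquad w^y(uv)=\max\{0,\;w(uv)-y_u-y_v\}.$$
We call $w^y$ the *reduced weight* and write $\mu^y$ for the optimum under $w^y$.

The unweighted bipartite graph $\Gamma(D,y)$ is defined as follows.

- For each $v\in V$ and $1\le i\le2K$, it has vertices $v_i$ and $v_i'$. Each has a private partner vertex.
- For each $uv\in D$ and all $i,j\ge1$ with $i+j=w(uv)+1$, it has edges $u_iv_j'$ and $u_i'v_j$. These $2w(uv)$ edges are the *copies* of $uv$.
- For $i\le y_v$, the vertices $v_i$ and $v_i'$ are *paid*. Each paid vertex is joined to its partner by a *pendant edge*.

This graph has $8Kn$ vertices and maximum degree at most $\Delta+1$. Only non-isolated vertices of the input will get positive prices, so it will have $O(Km)$ edges.

**Lemma 5.** Given an $\alpha$-MCM $A$ of $\Gamma(D,y)$, one can find in time $O(1+|A|\log(2K))$ a matching $N\subseteq D$ of edges with positive reduced weight such that
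$$2\alpha\big(|y|+\mu^y(D)\big)\;\le\;|A|\;\le\;2|y|+4w^y(N).$$

*Proof.* Call a copy *free* if neither endpoint is paid. The free copies of $e=uv$ are those whose index $i$ at $u$ satisfies $y_u<i\le y_u+w^y(e)$. There are $2w^y(e)$ of them.

Take all $2|y|$ pendant edges, together with all free copies of the edges of an optimal matching under $w^y$. This is a matching of size $2|y|+2\mu^y(D)$, which gives the first inequality.

Let $S$ be the set of edges with a free copy in $A$. Let $N$ be the greedy matching of $S$ in decreasing order of $w^y$, computed using radix sort.

Each $e\in S$ shares an endpoint $u$ with some $f\in N$ such that $w^y(f)\ge w^y(e)$. So each free copy of $e$ contains $u_i$ or $u'_i$ for some $y_u<i\le y_u+w^y(f)$. Over all $f\in N$ and both endpoints of $f$, there are at most $4w^y(N)$ such vertices. Hence $A$ has at most $4w^y(N)$ free copies. Every other edge of $A$ contains one of the $2|y|$ paid vertices. ∎

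## 4. The rebuild procedure

Fix an even integer $k\ge20$, an integer $K\ge k$ and a threshold $\tau>0$. In bounds involving $k$, the notation $\widetilde O$ hides $\operatorname{polylog}K$.

Let $D$ and $F_0$ be disjoint edge sets of a simple graph. Weights in $D$ lie in $[\tau,\tau K/k]$, and weights in $F_0$ are arbitrary positive numbers. The *rounded weights* are obtained by multiplying all weights by $k/\tau$ and rounding those of $D$ down to integers. These integers lie in $[k,K]$.

We say that $\mathcal A$ *rests on $D$* if its current graph is $\Gamma(D,0)$ for the rounded weights.

**Proposition 6.** Let $\nu=\mu(D)/\tau$. Suppose that $\mathcal A$ maintains an $\alpha$-MCM and rests on $D$, and that $F_0$ is given as a list. A deterministic procedure $\mathrm{Rebuild}(D,F_0)$ finds a matching in $D\cup F_0$ of weight at least
$$(1-18/k)\,\alpha\,\mu(D\cup F_0).$$
It sends $\widetilde O(k^2\nu)$ updates to $\mathcal A$, uses $\widetilde O(k^4\nu+k^3|F_0|+k^3)$ further time, and leaves $\mathcal A$ resting on $D$.

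Rounding loses at most a factor $1-1/k$. For the rest of this section, $w$ and $\mu$ refer to rounded weights, and $\mu^*=\mu(D\cup F_0)$. Every matching in $D$ then has weight at most $k\nu$ and at most $\nu$ edges.

### The algorithm

Define the price levels
$$\psi(0)=0,\qquad\psi(c+1)=\psi(c)+1+\lfloor\psi(c)/k\rfloor.$$
Set $c^*=2k\lceil\log_2(1+K/k)\rceil+2$ and $T=kc^*$. Then $T\ge2k^2$ and $T=\widetilde O(k^2)$.

Each vertex has a counter $c_v$, and its price is $y_v=\psi(c_v)$. Each edge has a count $X_e$, and we put $X_v=\sum_{e\ni v}X_e$. Initially all counters and counts are zero, and $F=F_0$.

For $t=1,\dots,T$:

1. Update the graph of $\mathcal A$ to $\Gamma(D\setminus F,y)$. Obtain $N_t\subseteq D\setminus F$ from Lemma 5.
2. Use Fact B to compute a $(1-1/k)$-MWM $M_t$ of $F$ under $w^y$. Use only edges with positive reduced weight.
3. For each $v$, let $d_t(v)=\deg_{M_t}(v)+2\deg_{N_t}(v)$, and set $c_v\leftarrow\max\{0,\,c_v+d_t(v)-1\}$.
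4. For each $e=uv\in N_t$, increase $X_e$ by one. If now $X_e>\max\{X_u,X_v\}/k$, add $e$ to $F$.

Finally, restore the graph of $\mathcal A$ to $\Gamma(D,0)$. Return a $(1-1/k)$-MWM of $\bigcup_t(M_t\cup N_t)$ under $w$, using Fact B.

For the analysis, put
$$a=\frac1T\sum_t\mathbf 1_{M_t},\qquad h=\frac2T\sum_t\mathbf 1_{N_t},\qquad x=a+h.$$
Write $x_v=\sum_{e\ni v}x_e$, and define $a_v$ and $h_v$ likewise. We show that $x$ has large weight and nearly lies in the matching polytope.

### Claim 1: prices and degrees are bounded

*Prices never exceed $2K$, and $x_v\le1+1/k$ for every $v$. The sum $\Lambda$ of all price increases satisfies*
$$\Lambda\le\frac{10}k\sum_tw(N_t).\tag{1}$$

*Proof.* The counter $c_v$ increases only when $v$ lies on an edge $e\in N_t$, and then by at most two. At that moment $y_v<w(e)$ and $k\le w(e)\le K$.

The first step raises the price by at most $1+y_v/k\le2w(e)/k$, leaving it at most $2w(e)$. A second step raises it by at most $3w(e)/k$. So the increase is at most $5w(e)/k$, and the new price is at most $2K$. Summing over both endpoints gives (1).

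For $p\ge0$ we have $1+\lfloor p/k\rfloor\ge\max\{1,p/k\}\ge(p+k)/(2k)$. Therefore
$$\psi(c)+k\ge k\Big(1+\frac1{2k}\Big)^c\ge k\,2^{c/(2k)}.$$
A counter increases only while its price is below $K$, so it never exceeds $c^*$. Round $t$ changes $c_v$ by at least $d_t(v)-1$. Hence $Tx_v=\sum_td_t(v)\le T+c^*=T(1+1/k)$. ∎

### Claim 2: the weight is large

*We have $(1+10/k)\,w(x)\ge(1-1/k)\,\alpha\mu^*$.*

*Proof.* Consider round $t$, with $y$ and $F$ as at its start. Splitting an optimal matching between $F$ and $D\setminus F$ gives
$$\mu^*\le|y|+\mu^y(D\setminus F)+\mu^y(F).$$
By Lemma 5 and the choice of $M_t$,
$$|y|+2w^y(N_t)+w^y(M_t)\;\ge\;\alpha\big(|y|+\mu^y(D\setminus F)\big)+(1-\tfrac1k)\mu^y(F)\;\ge\;(1-\tfrac1k)\alpha\mu^*.$$
All edges of $M_t$ and $N_t$ have positive reduced weight. Expanding the left side therefore gives
$$w(M_t)+2w(N_t)+\sum_vy_v\big(1-d_t(v)\big)\ge(1-\tfrac1k)\alpha\mu^*.\tag{2}$$

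Let $\Psi(c)=\sum_{i=1}^c\psi(i)$. Suppose a vertex with $d=d_t(v)$ moves its counter from $c$ to $c'$. Then
$$\psi(c)(1-d)\le\Psi(c)-\Psi(c')+2\max\{0,\psi(c')-\psi(c)\}.\tag{3}$$
For $d\in\{0,1\}$ this is an equality, including when $c=0$. For $d\in\{2,3\}$ it follows from $\Psi(c')-\Psi(c)\le(d-1)\psi(c')$ and $d-1\le2$.

Sum (3) over all vertices and rounds. The $\Psi$ terms telescope to a nonpositive number, because counters start at zero. So the price terms in (2) sum to at most $2\Lambda$.

Since $\sum_tw(N_t)\le Tw(x)/2$, inequality (1) gives $2\Lambda\le10Tw(x)/k$. Averaging (2) over $t$ proves the claim. ∎

### Claim 3: the odd-set constraints nearly hold

*The vector $x/(1+5/k)$ is a convex combination of matchings.*

*Proof.* We check Fact A. The degree constraints follow from Claim 1.

At the end, every edge $e=uv$ satisfies $X_e\le1+\max\{X_u,X_v\}/k$. This is clear if $X_e\le1$. Otherwise $e$ was not added to $F$ when its count reached $X_e-1$, and vertex counts only grow. Thus
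$$h_{uv}\le\frac2T+\frac{h_u+h_v}k.\tag{4}$$

Let $B$ be an odd set of size $b\ge3$. If $b>k/2$, then $b-1\ge k/2$, and Claim 1 gives
$$x(E[B])\le\Big(1+\frac1k\Big)\frac b2\le\Big(1+\frac1k\Big)\Big(1+\frac2k\Big)\frac{b-1}2\le\Big(1+\frac5k\Big)\frac{b-1}2.$$

Now let $b\le k/2$. Put $H=\sum_{v\in B}h_v$ and $z=\max\{0,H-1\}$. Sum (4) over the edges inside $B$, and use $b/T\le1/(4k)$, $H\le1+z$ and $(b-1)/k\le1/2$. This gives
$$h(E[B])\le\frac{b(b-1)}T+\frac{(b-1)H}k\le\frac{5(b-1)}{4k}+\frac z2.$$

Since $a$ is an average of matchings, $a(E[B])\le(b-1)/2$. Since $a_v\le1+1/k-h_v$, also $a(E[B])\le(b+b/k-H)/2$. Use the first bound if $H\le1$ and the second otherwise. In both cases,
$$a(E[B])\le\frac{b-1}2+\frac b{2k}-\frac z2.$$

Adding the last two displays cancels $z$. As $b\le3(b-1)/2$, we get $x(E[B])\le(1+4/k)(b-1)/2$. ∎

### Claim 4: few edges are stored

*The graph $F\setminus F_0$ has maximum degree at most $2k(1+\log_2T)$. It has $\widetilde O(k\nu)$ edges and total weight $\widetilde O(k^2\nu)$.*

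*Proof.* Fix $v$ and an integer $i\ge0$. Consider the edges at $v$ that are added to $F$ while $2^i\le X_v<2^{i+1}$. Each has count greater than $2^i/k$. When the last one is added, their counts sum to less than $2^{i+1}$. So there are fewer than $2k$ of them. The degree bound follows because $X_v\le T$.

Greedy edge colouring now splits $F\setminus F_0$ into $\widetilde O(k)$ matchings of $D$. This gives the other two bounds. ∎

### Proof of Proposition 6

*Approximation.* By Claim 3, the support of $x$ contains a matching of weight at least $w(x)/(1+5/k)$. Combine this with Claim 2, the final use of Fact B, and the initial rounding. The ratio is at least
$$\frac{(1-1/k)^3}{(1+5/k)(1+10/k)}\,\alpha\ge(1-18/k)\alpha.$$

*Updates.* By (1), $\Lambda\le10T\nu=\widetilde O(k^2\nu)$. Each unit of price increase inserts two pendant edges, which are later deleted. Each $e\in F\setminus F_0$ has its $2w(e)$ copies deleted and reinserted at most once. By Claim 4, the total is at most
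$$4\Lambda+4w(F\setminus F_0)=\widetilde O(k^2\nu).$$

*Further time.* We always have $|y|\le\Lambda$. So at most $\Lambda$ counters are nonzero, and the matching of $\mathcal A$ has at most $2\Lambda+4k\nu$ edges by Lemma 5. We keep lists of the nonzero counters and counts, and never scan $V$ or $D$.

Step 2 takes time $\widetilde O(k|F|)$. A round therefore takes time $\widetilde O(1+k^2\nu+k|F_0|)$, and there are $\widetilde O(k^2)$ rounds. The final call to Fact B and the resetting of counts involve at most $|F_0|+T\nu$ edges, which is within the stated bound. ∎

## 5. Proof of Theorem 1

### Part (a)

Let $k$ be the least even integer with $k\ge20/\varepsilon$. Set $\tau=1$ and $K=\lceil kW\rceil$. Keep $\mathcal A$ resting on the current edge set $E$. This costs at most $2K$ updates to $\mathcal A$ per input update.

Let $A$ be the matching of $\mathcal A$ at rest, and put $\lambda=|A|/(4k)$. The rounded optimum lies between $(k-1)\mu(E)$ and $k\mu(E)$. So Lemma 5 with $y=0$ gives
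$$\alpha\mu(E)/3\le\lambda\le\mu(E).\tag{5}$$

Work in phases. After the first update of a phase, read $\lambda$, and let $\mu_0$ denote the current optimum. Compute $P=\mathrm{Rebuild}(E,\emptyset)$. The phase contains
$$\ell=1+\lfloor\alpha\lambda/(kW)\rfloor$$
updates in total. Throughout it, output the surviving edges of $P$.

The $\ell-1$ later updates change the output weight and the optimum by at most $\alpha\mu_0/k$ each. So the ratio is always at least
$$\frac{(1-19/k)\alpha}{1+1/k}\ge(1-20/k)\alpha\ge(1-\varepsilon)\alpha.$$

By (5), $\mu_0=O(kW\ell)$. Proposition 6 bounds the rebuild by $\widetilde O(k^3W\ell)$ updates to $\mathcal A$ and $\widetilde O(k^5W\ell)$ further time.

The last phase may be incomplete. But after $q$ updates the optimum is at most $qW$, so that phase has planned length at most $q+1$. The planned lengths of all phases thus sum to $O(q)$, which proves (a).

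### Part (b)

We use shifted weight windows, as in Gupta and Peng [GP13], but with factor-two weight classes and no gaps.

Let $L=\lceil48/(\alpha\varepsilon)\rceil$. If $W\le2^L$, apply (a). Otherwise, for each integer $s$ with $-L<s\le\log_2W$, let $G_s$ consist of the edges with weights in $[2^s,2^{s+L})$.

Use (a) to maintain a $\beta$-MWM $M_s$ of $G_s$, where $\beta=(1-\varepsilon/3)\alpha$. Each edge lies in exactly $L$ windows, so
$$\sum_sw(M_s)\ge\beta L\mu(E).$$

An edge of $M_s$ *blocks* an edge of $M_{s'}$ if they share a vertex, $s'<s$, and $s'\equiv s\pmod L$. For each residue $r$, let $P_r$ consist of the unblocked edges of all $M_s$ with $s\equiv r\pmod L$. Each $P_r$ is a matching.

An edge of $M_s$ blocks at most two edges in each $M_{s-jL}$ with $j\ge1$. Each of these weighs less than $2^{s-(j-1)L}$. So it blocks total weight at most $4\cdot2^s$.

Let $Q$ be the greedy matching of $E$ in decreasing order of weight. Every edge of $M_s$ meets an edge of $Q$ of weight at least $2^s$. Hence
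$$\sum_s2^s|M_s|\le2\sum_{e\in Q}\ \sum_{s:\,2^s\le w(e)}2^s\le4\mu(E).$$
It follows that $\sum_rw(P_r)\ge(\beta L-16)\mu(E)$. So some $P_r$ has weight at least $(1-2\varepsilon/3)\alpha\mu(E)$.

The union of the $P_r$ has maximum degree at most $L$. Use Fact C to maintain a $(1-\varepsilon/3)$-MWM of this union. It is a $(1-\varepsilon)\alpha$-MWM of $E$.

To maintain the $P_r$, store for each vertex and residue a bit mask of the $O(\log n)$ windows in which that vertex is matched, with pointers to the matched edges. An edge of $M_s$ is unblocked exactly when $s$ is the highest set bit at both endpoints. So one change to $M_s$ causes $O(1)$ changes to the $P_r$, found in $O(1)$ time. We apply deletions before insertions to keep the degree bound.

The number of changes to $M_s$ is at most the time spent maintaining it. An input update affects $L$ windows, each of aspect ratio $2^L$. This gives (b). ∎

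## 6. Proof of Theorem 2

Combining Theorem 1(a) with Fact D gives overhead $\widetilde O(\varepsilon^{-4})$. To do better, we remove the factor $W$ from the number of updates spent on rebuilding.

The *deficit* of a matching $P$ in an edge set $E$ is $\mu(E)-w(P)$. The next lemma adapts the path-cutting arguments of [BCD+25, Che26a] to compare a graph at two different times.

**Lemma 7.** Let $P$ have deficit $\sigma$ in $E$, and let $E'$ arise from $E$ by $q$ updates. For $\tau>0$, let $E'_{\ge\tau}$ be the set of edges of $E'$ with weight at least $\tau$. Then
$$\mu\big((P\cap E')\cup E'_{\ge\tau}\big)\ge\mu(E')-\sigma-2q\tau.$$

*Proof.* Let $Q$ be an optimal matching of $E'$. The symmetric difference of $P$ and $Q$ consists of alternating paths and cycles. *Mark* the edges of $P\setminus E'$ and $Q\setminus E$. There are at most $q$ marked edges. Call an edge *light* if it weighs less than $\tau$.

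Select each light marked edge. For every other marked edge, select the first light edge in each direction along its component, if one exists. Remove all selected edges. This removes weight at most $2q\tau$, and no remaining component contains both a marked edge and a light edge.

Build matchings $P'$ and $Q'$ as follows.

- Put $P\cap Q$ into both.
- In a component with a marked edge, put the $P$-edges into $P'$ and the $Q$-edges into $Q'$.
- In every other component, put the $Q$-edges into $P'$ and the $P$-edges into $Q'$.

Then $P'\subseteq E$ and $Q'\subseteq(P\cap E')\cup E'_{\ge\tau}$. Moreover,
$$w(P')+w(Q')\ge w(P)+\mu(E')-2q\tau.$$
Since $w(P')\le\mu(E)=w(P)+\sigma$, the lemma follows. ∎

**Algorithm.** Suppose weights lie in $[1,W]$ and the target ratio is $1-\delta$. Let $J=\lfloor\log_2W\rfloor$. Let $k$ be the least even integer with
$$k\ge\max\{2W,\;66(J+1)/\delta\}.$$
Set $K=\lceil kW\rceil$, and use a black box with ratio $\alpha=1-1/k$.

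For each level $j=0,\dots,J$, keep one instance resting on $E_{\ge2^j}$, with $\tau=2^j$. This costs $\widetilde O(k^2)$ black-box updates per input update.

Work in phases. After the first update of a phase, read $\lambda$ from the level-$0$ instance. By (5), the current optimum $\mu_0$ satisfies $\mu_0/4\le\lambda\le\mu_0$. Set
$$\ell_j=1+\lfloor\lambda/(k2^j)\rfloor.$$

The phase has $\ell_0$ updates, numbered $0,\dots,\ell_0-1$. After update $i$, go through the levels in increasing order. For each $j$ such that $\ell_j$ divides $i$, recompute
$$P_j=\mathrm{Rebuild}\big(E_{\ge2^j},\ \{e\in P_{j-1}\cap E:w(e)<2^j\}\big),$$
where $P_{-1}=\emptyset$. The output is always $P_J\cap E$.

**Approximation.** During a phase the optimum changes by at most $W\lambda/k\le\mu_0/2$. So it stays in $[\mu_0/2,\,3\mu_0/2]$.

Measure the deficit of each $P_j$ in the whole graph at the time it is computed. A rebuild has ratio at least $1-19/k$. It therefore loses at most $29\mu_0/k$ relative to the optimum of its input. In particular, $P_0$ has deficit at most $29\mu_0/k$.

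When $P_j$ is computed for $j\ge1$, at most $\lambda/(k2^{j-1})$ updates have occurred since $P_{j-1}$ was computed. Apply Lemma 7 with $\tau=2^j$. The deficit of $P_j$ exceeds that of $P_{j-1}$ by at most $(4+29)\mu_0/k$.

Finally, apply Lemma 7 to $P_J$ with $\tau=2^{J+1}>W$. The current deficit of the output exceeds the deficit of $P_J$ by at most $4\mu_0/k$. In total it is at most
$$33(J+1)\mu_0/k\le66(J+1)\mu(E)/k\le\delta\mu(E).$$

**Time.** Throughout a phase, $\mu(E)\le6\lambda\le6k2^j\ell_j$ for every $j$. So a level-$j$ rebuild has $\nu=O(k\ell_j)$.

Weights are at least $1$ and $2^j\le k$, so every matching in the phase has $O(k^2\ell_j)$ edges. This bounds $|F_0|$, the time to extract $F_0$ from $P_{j-1}$, and the time to write $P_j$.

By Proposition 6, a level-$j$ rebuild uses $\widetilde O(k^3\ell_j)$ black-box updates and $\widetilde O(k^5\ell_j)$ further time. A phase contains at most $\lceil\ell_0/\ell_j\rceil\le2\ell_0/\ell_j$ such rebuilds. Over all levels, it costs $\widetilde O(k^3\ell_0)$ updates and $\widetilde O(k^5\ell_0)$ further time.

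After $q$ input updates, an incomplete last phase has $\ell_0\le1+qW/k\le1+q$. So the amortized update time is
$$\widetilde O(k^3)\cdot U\big(O(kWn),O(kWm),1/k\big)+\widetilde O(k^5).$$

Now apply Fact D. It calls this algorithm with $W=O(1/\varepsilon)$ and $\delta=\widetilde\Theta(\varepsilon)$, so $k=\widetilde\Theta(1/\varepsilon)$. Theorem 2 follows. ∎

## 7. Oblivious adversaries

**Proof of Theorem 3.** Replace each instance of $\mathcal A$ by instances $\mathcal A_0,\dots,\mathcal A_T$ with independent random bits, all resting on the same edge set.

The instance $\mathcal A_0$ always stays at rest and is used only to read $\lambda$. In round $t$ of a rebuild, move $\mathcal A_t$ from $\Gamma(D,0)$ to $\Gamma(D\setminus F,y)$, read its matching, and move it back.

One round now costs $4|y|+4w(F\setminus F_0)=\widetilde O(k^2\nu)$ updates, and each input update is forwarded to $T+1$ instances. So our bound on black-box updates grows by a factor $O(T)=\widetilde O(k^2)$. The bound on further time is unchanged.

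Fix the input sequence. Within one weight window, order the instances by level and then by index $t$. (Theorem 1 has just one level.) Three facts hold.

- The schedule of rebuilds depends only on $\mathcal A_0$ of level $0$.
- The set $F_0$ depends only on lower levels.
- Each rebuild starts with fresh counters and counts. So its query in round $t$ depends only on the input, the schedule, $F_0$, and the answers in earlier rounds of that rebuild.

Thus the entire update sequence of an instance is determined by the input and the random bits of earlier instances. Conditioned on those bits, the sequence is fixed and independent of the instance's own bits. Its oblivious guarantee therefore applies.

The inputs of the weight windows, in Theorem 1(b) and in Fact D, are fixed by the input sequence. A union bound over all instances completes the proof. ∎

**Proof of Corollary 4.** For each integer $r\ge0$, Behnezhad and Khanna [BK22, Theorem 1.1] maintain an $(\alpha(r)-\varepsilon)$-MCM against an oblivious adversary with update time
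$$\min\{\Delta^{1/(r+1)},m^{1/(2r+2)}\}\cdot\operatorname{poly}(r,1/\varepsilon,\log n).$$
On bipartite graphs, $\alpha(2)\ge0.612$ and $\alpha(3)\ge0.563$. They also prove $\alpha(r)>1/2$ for every fixed $r$.

Apply Theorems 1(b) and 3 with $r=2$, $r=3$ and $r=\lceil1/\gamma\rceil$, using sufficiently small constant error parameters. The auxiliary graphs have $O(n)$ vertices, $O(m)$ edges and maximum degree at most $\Delta+1$. ∎

## 8. What remains open

For arbitrary $\alpha$ and unrestricted weights, our overhead is exponential in $1/\varepsilon$. We do not know whether polynomial overhead is possible there, even for bipartite inputs. For ratios near $1$, a factor $1/\varepsilon$ still separates Theorem 2 from the best reduction for bipartite inputs. Our reductions are amortized and need a fully dynamic black box.
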